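# Weak-field ground state energy of the quantum SK model, and the exact order of the mean-field annealing error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state energy per spin of the Sherrington-Kirkpatrick (SK) spin glass to second order in a transverse field $\Gamma$. For large system size $N$ it equals $-P-\chi\Gamma^2/2+O(\Gamma^3)$, where $P=0.7631\ldots$ is the Parisi value and $\chi$ is the mean inverse local field of the zero temperature Parisi solution. We give a mean-field dynamics of cost $O(N^2)$ whose output lies within $O(\min\{\Gamma^3,\Gamma^{-1}\})$ per spin of the quantum ground state energy. We then prove that every product state misses that energy by at least the same order. Hence no mean-field scheme, including deGennes-Suzuki-Kubo annealing, can improve on this accuracy by more than a constant factor at any field.

## I. Introduction

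The SK model [1] is a standard benchmark for annealing methods, because its classical ground state energy $-P$ is known exactly [2–4]. Das, Biswas and Chakrabarti [5] recently annealed it with the deGennes-Suzuki-Kubo mean-field dynamics. At an observed cost $O(N^3)$ they obtained $-0.7623\pm0.0009$ at $\Gamma=0$. They also stopped the annealing at finite $\Gamma$ for the square lattice spin glass, and suggested the method for quantum ground state energies in general. Their evidence is numerical.

At $\Gamma=0$ the algorithmic question is settled. Incremental message passing reaches any fixed accuracy in $O(N^2)$ operations if the Parisi order parameter has full support [6,7], and the cost is now known to be polynomial in the accuracy as well [8]. Full support was proved in 2026 [9–11].

Less is known for $\Gamma>0$. The free energy at positive temperature obeys variational formulas with infinite dimensional order parameters [12]. There are rigorous results on weak disorder and on the presence or absence of glass order [13], and replica calculations in the glass phase [14]. Product states give constant factor approximations for arbitrary couplings [15]. Entangled trial states improve on product states numerically for the SK model [16], and provably for some other Hamiltonians [17,18]. We know of no rigorous determination of the SK ground state energy at small $\Gamma$ beyond the leading term $-P$. Perturbation theory in $\Gamma$ is not controlled there, since the classical spectrum has no gap as $N\to\infty$.

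Here we find the next term and reach it with a quadratic time dynamics. We also find the exact order of the energy that mean-field methods leave behind, for every $\Gamma>0$.

## II. Mean-field dynamics

The Hamiltonian is

$$H=-U(\sigma^z)-\Gamma\sum_i\sigma_i^x,\qquad U(m)=\sum_{i<j}J_{ij}m_im_j ,$$

with independent centered Gaussian couplings of variance $1/N$. We regard $J$ as a symmetric matrix with zero diagonal. Let $E_N$ be the lowest eigenvalue of $H/N$. The free energy is $F_N(T)=-(T/N)\log\mathrm{Tr}\,e^{-H/T}$, with $F_N(0)=E_N$.

For $m\in[-1,1]^N$, the product state with nonnegative amplitudes and $\langle\sigma_i^z\rangle=m_i$ has energy per spin

$$e(m)=-\frac1N\Big[U(m)+\Gamma\sum_i\sqrt{1-m_i^2}\Big].$$

The minimum $E_N^{\rm mf}$ of $e(m)$ is the lowest energy of any product state, pure or mixed. The zero temperature update of Ref. [5] is

$$m_i\leftarrow\varphi(h_i),\qquad \varphi(x)=\frac{x}{\sqrt{x^2+\Gamma^2}},\tag{1}$$

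where $h_i$ is an effective longitudinal field. We keep Eq. (1) as our last step and build the field from the Parisi solution.

The zero temperature Parisi formula [4] states that $\max_\sigma U(\sigma)/N\to P$, where

$$P=\min_\gamma\Big[\Phi(0,0)-\tfrac12\int_0^1t\gamma(t)\,dt\Big],\qquad \Phi_t+\tfrac12\big(\Phi_{xx}+\gamma\Phi_x^2\big)=0,\quad\Phi(1,x)=|x|.\tag{2}$$

The minimum is over nonnegative, nondecreasing, integrable functions on $[0,1)$. From now on $\gamma$ is the minimizer. With $B$ a Brownian motion and $\mathcal F_t$ its filtration, put

$$dX_t=\gamma(t)\Phi_x(t,X_t)\,dt+dB_t,\quad X_0=0,\qquad M_t=\Phi_x(t,X_t),\quad a_t=\Phi_{xx}(t,X_t).$$

We use the following known facts [7,10,19]. For $t<1$ the function $\Phi(t,\cdot)$ is even, smooth and strictly convex, and its slope tends to $\pm1$. Its $x$-derivatives are bounded and jointly continuous away from $t=1$. Itô's formula gives $dM=a\,dB$ and $da=-\gamma a^2dt+\Phi_{xxx}dB$.

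Our one recent input is that $\gamma$ is continuous and strictly increasing (Theorem 1.3 of the preprint [10]; full support is also proved in the preprint [11]). By the stationarity condition of Ref. [19], this gives

$$\mathbb EM_t^2=t,\qquad\text{and hence}\qquad\mathbb Ea_t^2=1\qquad(0\le t<1).\tag{3}$$

The dynamics has parameters $t_*<1$, $L$ and $\ell$. Put $t_k=kt_*/L$, $x^0=0$ and $f_0=1$. For $k=1,\dots,L$ set

$$\begin{aligned}
z^k&=Jf_{k-1}-\sum_{j=1}^{k-1}\mathbb E[\partial_jf_{k-1}]\,f_{j-1},\\
x^k&=x^{k-1}+t_1\gamma(t_{k-1})\Phi_x(t_{k-1},x^{k-1})+\sqrt{t_1}\,z^k,\\
f_k&=\lambda_k^{-1}\,\Phi_{xx}(t_{k-1},x^{k-1})\,\ell\tanh(z^k/\ell),
\end{aligned}\tag{4}$$

and output $m=\varphi(x^L)$. All functions act site by site. In the expectations, $f_k$ is regarded as a function of independent standard Gaussians $z^1,\dots,z^k$, and $\lambda_k$ is chosen so that $\mathbb Ef_k^2=1$. The subtracted sum is the reaction field.

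Eq. (4) is the incremental scheme of Refs. [6,7]; only the output differs. Its coefficients do not depend on $N$ or $J$. Counting evaluations of the Parisi functions at unit cost, as in those works, it takes $O(N^2)$ operations for fixed $L$. For $\Gamma>1$ we simply output $m=0$.

## III. Analytical Results

Define

$$\chi=\mathbb E\,|X_1|^{-1},\qquad g=P+\tfrac12\chi\Gamma^2 .$$

**Theorem.** *The constant $\chi$ is finite. There are absolute constants $c,C>0$ such that, for each fixed $\Gamma>0$ and $T\in[0,1]$, the following hold with probability tending to one as $N\to\infty$.*

*(a) $\ |F_N(T)+g|\le C(\Gamma+T)^3$. In particular, $|E_N+P+\tfrac12\chi\Gamma^2|\le C\Gamma^3$.*

*(b) With parameters depending only on $\Gamma$, the output of the dynamics satisfies $e(m)\le E_N+C\min\{\Gamma^3,\Gamma^{-1}\}$.*

*(c) $\ E_N^{\rm mf}\ge E_N+c\min\{\Gamma^3,\Gamma^{-1}\}$.*

Below, $c$ and $C$ may change from line to line and depend only on their subscripts. Statements about $J$ hold with probability tending to one. In particular, $\|J\|\le3$.

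### A. Local fields of the Parisi solution

Write $s=\sqrt{1-t}$ and $\kappa_t=\int_t^1\gamma$. The drift of $X$ has the sign of $X$. By Tanaka's formula, $|X_1|\ge\max_{t\le t'\le1}(\tilde B_1-\tilde B_{t'})$, where $\tilde B=\int\mathrm{sign}(X)\,dB$. Therefore

$$\text{given }\mathcal F_t,\quad|X_1|\text{ stochastically dominates }s|G|,\qquad G\sim N(0,1).\tag{5}$$

In particular $X_1\ne0$ almost surely, and convexity of $\Phi$ gives $M_1=\mathrm{sign}\,X_1$.

The next lemma is an integrated form of the familiar linear pseudogap [20]. The proof of (i) adapts an argument given at positive temperature in Sec. 2 of Ref. [10]. Related endpoint bounds appear in Ref. [8].

**Lemma 1.**

*(i) We have $\mathbb Ea_t=\kappa_t\le2s$ and $\gamma(t)\le2/s$. Also $P=\int_0^1\kappa_t\,dt=\int_0^1t\gamma\,dt=\frac12\mathbb E|X_1|$.*

*(ii) If $t\ge1-r^2$, then $\Pr(|X_t|\le r)\le Cr^2$. Hence $\chi<\infty$, and $\mathbb E(r+|X_t|)^{-p}\le C_pr^{2-p}$ for $p>2$.*

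*(iii) There is an absolute $K_0$ such that $\Pr(|X_t|\le K_0r)\ge cr^2$ whenever $r\le1$ and $t\ge1-r^2$.*

*Proof.* (i) By Eq. (3), $\frac d{dt}\mathbb Ea_t=-\gamma$ and $\mathbb E|M_1-M_t|=\mathbb E(1-M_t^2)=s^2$. Hölder's inequality gives

$$\int_t^1\mathbb Ea_{t'}\,dt'=\mathbb E(M_1-M_t)(B_1-B_t)\le Cs^{5/2}.$$

So $\mathbb Ea_t\to0$ as $t\to1$, and $\mathbb Ea_t=\kappa_t$. Next, $\mathbb E|X_1|=\mathbb EM_1X_1=\int\kappa+\int t\gamma=2\int t\gamma$. Itô's formula gives $\Phi(0,0)=\mathbb E|X_1|-\frac12\int t\gamma$. These identities yield the expressions for $P$.

The bounds rest on two facts. The first is

$$\Phi_{xx}\ge\gamma(t)(1-\Phi_x^2),\qquad\text{equivalently}\qquad(e^{\gamma\Phi})_{xx}\ge\gamma^2e^{\gamma\Phi}.$$

For a step function $\gamma$, this holds at $t=1$ in the sense of distributions. It is preserved backwards in time on each step, where $e^{\gamma\Phi}$ solves the heat equation, and it survives lowering $\gamma$ at a jump. The general case follows by approximating $\gamma$ in $L^1$.

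The second fact is that, with $\rho_t$ the density of $X_t$,

$$\rho_t(x)e^{-\gamma(t)\Phi(t,x)}\ \text{ is nonincreasing in }|x|.\tag{6}$$

Indeed, by Girsanov's theorem and Eq. (2), the law of $X$ on $[0,t]$ has density $\exp[\gamma(t)\Phi(t,X_t)-\int_{[0,t]}\Phi(t',X_{t'})\,d\gamma(t')]$ with respect to Wiener measure. Since $\Phi$ is convex, Prékopa's theorem shows that the even function (6) is log-concave.

The two facts imply that $w=\rho_t\sqrt{1-\Phi_x^2}$ is nonincreasing on $x>0$. Substitute $\Phi_x=\sin\phi$. Then $\kappa_t=2\int_0^{\pi/2}w\,d\phi$, and Chebyshev's integral inequality gives

$$1=\mathbb Ea_t^2\ge2\gamma\int_0^{\pi/2}w\cos^2\phi\,d\phi\ge\tfrac12\gamma\kappa_t .$$

Thus $-\frac d{dt}\kappa_t^2\le4$, so $\kappa_t\le2s$ and $\gamma(t)\le\kappa_t/s^2\le2/s$.

(ii) We may assume $r<1$. Put $t'=1-r^2$. The total drift after $t'$ is at most $2r$. If $|X_{t'}|\le r$, each sign of $X_1$ therefore has conditional probability at least $\Pr(G>3)$, and $1-M_{t'}^2\ge c$. Eq. (3) then gives $\Pr(|X_{t'}|\le r)\le Cr^2$.

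By Eq. (6) and $\gamma(t')\le2/r$, we have $\Pr(jr\le|X_{t'}|<(j+1)r)\le Ce^{2j}r^2$. Reaching $|X_t|\le r$ from this range requires $|B_t-B_{t'}|\ge(j-3)r$. Summing over $j$ proves the first claim. The others follow by integrating it over larger radii.

(iii) The drift points outwards, so the conditional probability that $X$ hits zero after $t'=1-r^2$ is at most $e^{-X_{t'}^2/2r^2}$. Hence

$$r^2=\mathbb E(1-M_{t'}^2)\le4\,\mathbb Ee^{-X_{t'}^2/2r^2}.$$

By (ii), the region $|X_{t'}|>K_1r$ contributes at most $r^2/2$ if $K_1$ is a large constant. So $\Pr(|X_{t'}|\le K_1r)\ge r^2/8$. Require also $|B_t-B_{t'}|\le r$, and take $K_0=K_1+3$. ∎

We shall use one consequence of (i) repeatedly. For $t<t'$, the variable $Y=3+|B_{t'}-B_t|/s$ is independent of $\mathcal F_t$ and has bounded moments. For all $x$ between $X_t$ and $X_{t'}$,

$$|X_{t'}-X_t|\le sY,\qquad(s+|x|)^{-1}\le Y(s+|X_t|)^{-1}.\tag{7}$$

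### B. Annealed energy

**Proposition 1.** *For $\Gamma\le1$, the parameters can be chosen so that $e(m)\le-g+C\Gamma^3$.*

*Proof.* We use state evolution (Proposition 2.1 of Ref. [6]; see also Ref. [21]). It applies to the first line of Eq. (4) with any smooth Lipschitz functions $f_k$ of $z^1,\dots,z^k$. It states that site averages of pseudo-Lipschitz functions of $(z^1,z^2,\dots)$ converge in probability to expectations over a centered Gaussian vector with $\mathbb EG_{j+1}G_{k+1}=\mathbb Ef_jf_k$. The missing diagonal of $J$ has operator norm $o(1)$ and does not affect this.

Since $\tanh$ is odd, our $f_k$ are orthonormal by induction, and $G_1,\dots,G_L$ are independent standard Gaussians. Make one further step with $f_L$ replaced by $m$. Gaussian integration by parts then gives

$$\frac{U(m)}N\to\sum_{j=1}^L\mathbb E[mG_j]\,\mathbb E[mf_{j-1}].\tag{8}$$

Realize $G_j$ as $(B_{t_j}-B_{t_{j-1}})/\sqrt{t_1}$. Let $\ell\to\infty$, then $L\to\infty$, then $t_*\to1$. The Euler scheme $x^k$ converges to $X$ in $L^2$, uniformly on $[0,t_*]$, and $\lambda_k\to1$ by Eq. (3). By orthonormality, the sum (8) is continuous in $m\in L^2$, uniformly in $L$.

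Write $\varphi(X_1)=\int n_t\,dB_t$. By the Itô isometry, the two factors in Eq. (8), divided by $\sqrt{t_1}$, approximate the averages of $\mathbb En_t$ and $\mathbb E[n_ta_t]$ over adjacent time steps. The sum therefore converges to $\int_0^1\mathbb E[n_t]\,\mathbb E[n_ta_t]\,dt$.

Now put $\delta(x)=\mathrm{sign}\,x-\varphi(x)$ and write $\delta(X_1)=\int d_t\,dB_t$. Let $u_t=\mathbb Ed_t$ and $v_t=\mathbb E[d_ta_t]$. The limit above is $\int(\kappa_t-u_t)(1-v_t)\,dt$. The equation for $X$ gives $\mathbb E[\delta(X_1)X_1]=\int(u_t+\kappa_tv_t)\,dt$. Adding the transverse energy, we obtain

$$-e(m)\to P+\mathbb E\Big[\sqrt{X_1^2+\Gamma^2}-|X_1|\Big]+\int_0^1u_tv_t\,dt.\tag{9}$$

For $y>0$, the quantity $\sqrt{y^2+\Gamma^2}-y$ falls short of $\Gamma^2/2y$ by at most $\min\{\Gamma^2/2y,\Gamma^4/8y^3\}$. By Lemma 1(ii), the first two terms of Eq. (9) are at least $g-C\Gamma^3$. It remains to bound the integral.

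We have $|\delta(x)|\le C\Gamma^2(\Gamma+|x|)^{-2}$, so $\mathbb E|\delta(X_1)|^p\le C_p\Gamma^2$ for $p>1$. Eq. (5) gives $\mathbb E[\,|\delta(X_1)|\mid\mathcal F_t]\le C\Gamma/s$. Combining this with the case $p=3/2$,

$$\int_0^tv^2\le\mathbb E\big(\mathbb E[\delta(X_1)\mid\mathcal F_t]\big)^2\le C\Gamma^2(\Gamma/s)^{1/2}.\tag{10}$$

Next let $s\ge\Gamma$. The norm of $u$ in $L^2[t,1]$ is the supremum of $\mathbb E[\delta(X_1)G]$ over Wiener integrals $G$ on $[t,1]$ of unit variance. Let $\delta_s$ equal $\delta$ outside $[-s,s]$ and be linear inside. Then $|\delta_s'(x)|\le C\Gamma^2(s+|x|)^{-3}$ and $\mathbb E[\delta_s(X_t)G]=0$. By Eq. (7) and Lemma 1(ii),

$$|\mathbb E[\delta_s(X_1)G]|\le C\Gamma^2s\,\mathbb E(s+|X_t|)^{-3}\le C\Gamma^2 .$$

The remainder obeys $|\delta-\delta_s|\le|\delta|\,1_{|x|\le s}$. Since $1_{|X_1|\le s}\le8s^3Y^3(s+|X_t|)^{-3}$, we have $\mathbb E[G^{16}1_{|X_1|\le s}]\le Cs^2$. Hölder's inequality with exponents $16/15$ and $16$ now gives

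$$\Big(\int_t^1u^2\Big)^{1/2}\le C\Gamma^2(s/\Gamma)^{1/8}.\tag{11}$$

Cut $[0,1]$ at the times where $s=2^{-j}\ge\Gamma$. By Eqs. (10) and (11), the interval starting at $s=2^{-j}$ contributes at most $C\Gamma^3(2^j\Gamma)^{1/8}$ to $\int|uv|$. For the last interval we use $\int v^2\le\mathbb E\delta(X_1)^2\le C\Gamma^2$ in place of Eq. (10). The sum is at most $C\Gamma^3$. Finally, choose $t_*,L,\ell$ so that the limit (9) is attained within $\Gamma^3$. ∎

### C. Ground state energy for finite $\Gamma$

We now prove the matching lower bound on $F_N$. The plan is to insert the classical order parameter into Guerra's bound for the imaginary time path integral. That bound is useful only for paths whose self-overlap is nearly constant. We exclude the other paths by doubling the inverse temperature one step at a time.

#### 1. Perturbing the Parisi equation

**Lemma 2.** *Let $r\le1/2$ and $t_0=1-r^2$. Let $D\ge0$ be even and Lipschitz, with $D\le Ar^2(r+|x|)^{-1}$ and $|D'|\le Ar^2(r+|x|)^{-2}$. If $\Psi$ solves the differential equation (2) on $[0,t_0]$ with $\Psi(t_0,\cdot)=\Phi(t_0,\cdot)+D$, then*

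$$\Psi(0,0)\le\Phi(0,0)+\mathbb ED(X_{t_0})+C_Ar^3 .$$

*Proof.* The difference $\Delta=\Psi-\Phi$ is nonnegative. Along $X$ it satisfies $d\Delta=\Delta_x\,dB-\frac12\gamma\Delta_x^2\,dt$. Let $Q$ be the measure under which $B$ has drift $\gamma\Delta_x$. Its density is

$$\exp\int_0^{t_0}\gamma\,d\Delta\le\exp[\gamma(t_0)\sup D]\le e^{2A},$$

by integration by parts and Lemma 1(i). Write $D(X_{t_0})=\mathbb ED+\int\eta\,dB$. Then

$$\Delta(0,0)=\mathbb ED+\mathbb E_Q\int\gamma\big(\eta\Delta_x-\tfrac12\Delta_x^2\big)dt\le\mathbb ED+\tfrac12e^{2A}\int_0^{t_0}\gamma\,\mathbb E\eta_t^2\,dt.\tag{12}$$

For $t\le t_0$ put $D_s(x)=D(\max\{|x|,s\})$. Then $\int_t^{t_0}\mathbb E\eta^2\le\mathbb E[D(X_{t_0})-D_s(X_t)]^2$. We also have

$$(D-D_s)^2\le C_Ar^4s^{1/2}(r+|x|)^{-5/2},\qquad|D_s'|\le C_Ar^2(s+|x|)^{-2}.$$

Lemma 1(ii) and Eq. (7) give $\int_t^{t_0}\mathbb E\eta^2\le C_Ar^4(s/r)^{1/2}$. Since $\gamma\le2/s$, summing over dyadic $s\ge r$ bounds the integral in Eq. (12) by $C_Ar^3$. ∎

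#### 2. An interpolation bound for paths

Let $\Omega$ be a finite set of paths $\omega:\{1,\dots,n\}\to[-1,1]$, with weights $w(\omega)>0$. A bar denotes the average over time slices, or over pairs of slices. For functions of the slices, $\|\cdot\|$ is the root mean square.

For a configuration $(\omega_1,\dots,\omega_N)$ put $\sigma(\tau)=(\omega_i(\tau))_{i\le N}$ and

$$R(\tau,\tau')=\frac{\sigma(\tau)\cdot\sigma(\tau')}N,\qquad q=\bar R=\frac1N\sum_i\bar\omega_i^{\,2},\qquad V=\|R-q\|.$$

With $\beta=1/T$, define for a set $\mathcal A$ of configurations

$$Z_\beta(\mathcal A)=\sum_{\mathcal A}\prod_iw(\omega_i)\,e^{\beta\overline{U(\sigma(\tau))}},\qquad p_\beta(\mathcal A)=\limsup_N\frac1N\mathbb E\log Z_\beta(\mathcal A)-\beta g.$$

By Gaussian concentration, $\log Z_\beta(\mathcal A)$ has fluctuations $O(\sqrt N)$. So $p_\beta$ of a finite union is the maximum of $p_\beta$ over its members.

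Fix $r$ with $\max\{\Gamma,4T\}\le r\le1/2$, and fix $q_0\in[1/4,1]$. Put $t_0=1-r^2$, $\kappa=\kappa_{t_0}$ and $b=\sqrt{q_0/t_0}\in[1/2,2]$. Define

$$D_0(x)=\frac{\Gamma^2}{2b^2(\sqrt{x^2+r^2}+\kappa)},\qquad D_1(x)=r(1+|x|/r)^{-9/4}.$$

Both functions satisfy the hypotheses of Lemma 2 with an absolute constant, and $\mathbb ED_1(X_{t_0})\le Cr^3$. Considering $|x|\le r$ and $|x|>r$ separately, one finds

$$\min\{\Gamma,\Gamma^2/2y\}\le bD_0(x)+CD_1(x),\qquad y=b(|x|+\kappa).\tag{13}$$

**Lemma 3.** *Suppose that $W:\Omega\to\mathbb R$ and $d\in(0,\infty]$ satisfy, for all $x$,*

$$T\log\sum_\omega w(\omega)e^{\beta b(x\bar\omega+\kappa\bar\omega^2/2)+W(\omega)}\le b\big(|x|+\tfrac\kappa2+\min\{D_0(x),d\}\big)+AD_1(x)+Ar^3.\tag{14}$$

*If $|q-q_0|\le\eta$, $V\le V_0$ and $N^{-1}\sum_iW(\omega_i)\ge W_0$ on $\mathcal A$, then*

$$Tp_\beta(\mathcal A)\le C_Ar^3-\tfrac12\mathbb E\big(D_0(X_{t_0})-d\big)_++\tfrac\beta4(V_0^2+\eta^2)-TW_0+\eta .$$

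*Proof.* Multiply each term of $Z_\beta(\mathcal A)$ by

$$\exp\sum_i\big[W(\omega_i)-W_0+\tfrac12\beta b\kappa(\bar\omega_i^2-q_0+\eta)\big]\ge1 .$$

Adding a Gaussian diagonal to $J$ changes $U$ by $O(\sqrt N)$. It makes the covariance of $\bar U$ between two configurations equal to $\frac N2\|R^{12}\|^2$, where $R^{12}$ is their overlap kernel.

We apply Guerra's interpolation [3] with constrained self-overlap, as in Ref. [22]. Take a Ruelle cascade with overlaps $b^2t$, $0\le t\le t_0$, and distribution function $T\gamma(t)/b$. This function is at most $4T/r\le1$, and we approximate it by step functions. Let $q_{\alpha\alpha'}$ be the overlap of two leaves. Take independent Gaussian fields $x_{i,\alpha}$ and $y_\alpha$, with covariances $q_{\alpha\alpha'}$ and $Nq_{\alpha\alpha'}^2/2$.

Interpolate from $\sum_ix_{i,\alpha}\bar\omega_i$ to $\bar U+y_\alpha$. The two covariances differ by $\frac N2\|R^{12}-q_{\alpha\alpha'}\|^2$. So the derivative of the mean log partition function is

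$$\frac{\beta^2N}4\,\mathbb E\big\langle\|R-q_0\|^2-\|R^{12}-q_{\alpha\alpha'}\|^2\big\rangle\le\frac{\beta^2N}4(V_0^2+\eta^2).$$

At the decoupled end we drop the restriction to $\mathcal A$ and evaluate the cascade. This gives

$$Tp_\beta(\mathcal A)+g\le b\Psi(0,0)-\frac{b^3}2\Big(\int_0^{t_0}t\gamma\,dt+\kappa t_0\Big)+\frac\beta4(V_0^2+\eta^2)-TW_0+\eta .$$

Here $\Psi$ solves the differential equation (2) on $[0,t_0]$, and $b\Psi(t_0,x)$ is the left side of Eq. (14).

The functions $\pm x+\kappa_t/2$ solve the same equation and lie below $|x|$ at $t=1$. Hence $\Phi(t_0,x)\ge|x|+\kappa/2$. By comparison and Lemma 2,

$$\Psi(0,0)\le\tfrac32P+\mathbb E\min\{D_0(X_{t_0}),d\}+C_Ar^3 .$$

The bracket multiplying $b^3/2$ is at least $P-\kappa r^2\ge P-2r^3$.

Since $\mathbb E[\,|X_1|\mid X_{t_0}=x]\le\sqrt{x^2+r^2}+\kappa$, Jensen's inequality gives $\mathbb ED_0(X_{t_0})\le\chi\Gamma^2/2b^2$. The lemma follows from $b\ge1/2$ and

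$$\frac{3b-b^3}2P+\frac{\chi\Gamma^2}{2b}\le g-P(1-b)^2+\chi\Gamma^2|1-b|\le g+C\Gamma^4.\qquad∎$$

#### 3. The single spin

Fix a power of two $\epsilon\le\min\{\Gamma,1\}$, and let $\beta\ge8$ be a power of two. Take $n=\beta/\epsilon$, $r=4T$ and $\Omega=\{\pm1\}^n$, with periodic weights $w(\omega)=\prod_\tau\langle\omega(\tau)|e^{\epsilon\Gamma\sigma^x}|\omega(\tau+1)\rangle$. By Golden's inequality [23], the unrestricted sum satisfies

$$Z_\beta=\mathrm{Tr}\,\mathcal T^n\ge\mathrm{Tr}\,e^{-\beta H},\qquad\mathcal T=e^{\epsilon U/2}e^{\epsilon\Gamma\sum_i\sigma_i^x}e^{\epsilon U/2}.\tag{15}$$

For a symmetric kernel $\Lambda$ with $\bar\Lambda=0$ and $\|\Lambda\|\le1$, put $W_\Lambda(\omega)=\overline{\Lambda(\tau,\tau')\omega(\tau)\omega(\tau')}$. Then $|W_\Lambda|\le1$, and $W_\Lambda$ vanishes on constant paths.

**Lemma 4.** *There is an absolute $A$ with the following property. For every $\mu>0$ there is $\theta\in(0,1]$ such that Eq. (14) holds with $W=\mu W_\Lambda$ and $d=\infty$ whenever $\beta\Gamma\le\theta$.*

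*Proof.* By symmetry take $x\ge0$. Let $I(\tau)$ be the indicator of $\omega(\tau)=-1$, and let $\nu=\bar I$. With $y$ as in Eq. (13),

$$b(x\bar\omega+\kappa\bar\omega^2/2)=y\bar\omega-b\kappa/2+2b\kappa\nu^2 .$$

Let $\langle\cdot\rangle$ be the average for the periodic chain in the field $y$. Its transfer matrix is

$$\cosh\epsilon\mathcal E+\sinh\epsilon\mathcal E\,(\cos\phi\;\sigma^z+\sin\phi\;\sigma^x),\qquad\cosh\epsilon\mathcal E=\cosh\epsilon y\cosh\epsilon\Gamma,\qquad\sin\phi=\frac{\sinh\epsilon\Gamma}{\sinh\epsilon\mathcal E}.$$

Since $2\beta b\kappa\le32$, the Cauchy-Schwarz inequality bounds the left side of Eq. (14) by

$$b(x+\tfrac\kappa2)+(\mathcal E-y)+Te^{-2\beta y}+CT\langle\nu^2\rangle+\tfrac T2\big(\langle e^{2\mu W_\Lambda}\rangle-1\big).\tag{16}$$

We have $0\le\mathcal E-y\le\Gamma$. Convexity of $\cosh$ gives $\mathcal E-y\le\coth(\epsilon y)(\cosh\epsilon\Gamma-1)/\epsilon$. Therefore $\mathcal E-y\le\min\{\Gamma,\Gamma^2/2y\}+C\epsilon\Gamma^2$, and Eq. (13) applies.

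The transfer matrix gives $\langle\omega(0)\rangle=\cos\phi\tanh\beta\mathcal E$ and

$$\langle\omega(0)\omega(\tau)\rangle=\cos^2\phi+\sin^2\phi\,\frac{\cosh(\beta-2\epsilon\tau)\mathcal E}{\cosh\beta\mathcal E}.$$

So $k(\tau)=\langle I(0)I(\tau)\rangle$ satisfies

$$k(\tau)\le\sin^4\phi+e^{-2\beta\mathcal E}+\sin^2\phi\,\big(e^{-2\epsilon\tau\mathcal E}+e^{-2\epsilon(n-\tau)\mathcal E}\big).$$

Here $\sin\phi\le CT/[\mathcal E(1+\epsilon\mathcal E)]$, and each of the last two exponentials has mean square at most $(1+\epsilon\mathcal E)/\beta\mathcal E$. Together with $k\le1$, this gives

$$\langle\nu^2\rangle=\bar k\le\|k\|\le C(1+\beta y)^{-5/2}.\tag{17}$$

Let $\Lambda_1(\tau)$ be the row mean of $\Lambda$. Then

$$W_\Lambda=-4\,\overline{\Lambda_1I}+4\,\overline{\Lambda\,I\otimes I}.$$

The first term has mean zero by translation invariance. Its second moment is at most $16\bar k$, because convolution with $k\ge0$ has norm $\bar k$. The second term has mean at most $4\|k\|$ and modulus at most $4\nu$. Hence $\langle e^{2\mu W_\Lambda}\rangle-1\le C_\mu\|k\|$.

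On the other hand, nonconstant paths have probability at most $1-\cosh\beta y/\cosh\beta\mathcal E\le\beta\Gamma$. Interpolating between the two bounds,

$$\langle e^{2\mu W_\Lambda}\rangle-1\le C_\mu\theta^{1/10}(1+\beta y)^{-9/4}.$$

Choose $\theta$ so that the prefactor is at most one. Since $\beta y\ge x/r$, the last three terms of Eq. (16) are at most $CD_1(x)$, with $C$ independent of $\mu$. ∎

**Lemma 5.** *There is an absolute $C_1$ with the following property. For every $v_2>0$ there is $\theta>0$ such that, if $\beta\Gamma\le\theta$ and $0\le v_1\le v_2$, then*

$$p_\beta(v_1T^2\le V\le v_2T^2)\le(C_1-v_1)T^2 .$$

*Proof.* If $q<1/4$, at least $3N/4$ of the paths are nonconstant. For one site, all paths have total weight $2\cosh\beta\Gamma\le4$, and the nonconstant ones have weight at most $2\theta^2$. Bounding $\bar U$ by $\max U$ shows that these configurations have $p_\beta\le\log8+\frac34\log(2\theta^2)$. This is below $-v_2$ for small $\theta$.

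The remaining kernels $R$ lie in a compact set of $n\times n$ matrices. Cover it by finitely many balls of arbitrarily small radius. Consider a center $R_0$, with mean $q_0$ and $\|R_0-q_0\|=vT^2$. Take $\Lambda=(R_0-q_0)/(vT^2)$, or $\Lambda=0$ if $v=0$, and take $\mu=1+v_2/4$.

On this ball, $N^{-1}\sum_iW_\Lambda(\omega_i)=\overline{\Lambda R}$ is close to $vT^2$. Up to errors that vanish with the radius, Lemmas 3 and 4 give

$$p_\beta\le(C_1+v^2/4-\mu v)T^2\le(C_1-v_1)T^2.\qquad∎$$

#### 4. Doubling the inverse temperature

The next lemma uses a reflection positivity estimate in the manner of Ref. [24].

**Lemma 6.** *There is an absolute $C_0\ge1$ such that, for every $\eta>0$,*

$$Z_{2\beta}(V>2C_0\eta)\le7\,Z_\beta(V>\eta)^{1/2}Z_\beta^{3/2}.$$

*Proof.* Cut the $2n$ slices into eight equal blocks. Each of the seven pairs of consecutive blocks forms a window of $n/2$ slices. Let $\zeta$ be the largest value of $V$ computed within a window. We first show that $V\le C_0\zeta$.

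Normalize the scalar product by $1/N$. On block $j$ write $\sigma(\tau)=m_j+\xi_j(\tau)$, where $m_j$ is the block mean, and put $\Sigma_j=\overline{\xi_j\otimes\xi_j}$. On a pair of blocks,

$$R=m_j\cdot m_k+\xi_j\cdot m_k+m_j\cdot\xi_k+\xi_j\cdot\xi_k,$$

and the four terms are orthogonal functions of $(\tau,\tau')$. It follows that $\|\xi_j\cdot m_j\|\le2\zeta$ and $\|\Sigma_j\|_F\le2\zeta$. Moreover, for $j,k$ in one window, $m_j\cdot m_k$ is within $2\zeta$ of the mean of $R$ on that window.

Chaining the windows gives $|m_j-m_k|^2\le C\zeta$ and $|m_j\cdot m_k-|m_1|^2|\le C\zeta$ for all $j,k$. Also

$$\|\xi_j\cdot\xi_k\|^2=\mathrm{tr}\,\Sigma_j\Sigma_k\le4\zeta^2,\qquad\|\xi_j\cdot m_k\|\le2\zeta+\|\Sigma_j\|_F^{1/2}|m_k-m_j|\le C\zeta .$$

This proves $V\le C_0\zeta$.

So $V>2C_0\eta$ forces some window to have $V>2\eta$. Let $\mathcal K$ be the matrix $\mathcal T^{n/2}$ with its sum over paths restricted to this event on the window. Entrywise, $0\le\mathcal K\le\mathcal T^{n/2}$. The weight of the event at period $2\beta$ is

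$$\mathrm{Tr}\,\mathcal K\mathcal T^{3n/2}\le(\mathrm{Tr}\,\mathcal K\mathcal K^{\sf T})^{1/2}(\mathrm{Tr}\,\mathcal T^{3n})^{1/2}\le(\mathrm{Tr}\,\mathcal K\mathcal T^{n/2})^{1/2}Z_\beta^{3/2}.$$

The last trace is the weight of the same event at period $\beta$. There the window covers half of the slices, so the event implies $V>\eta$. ∎

*Proof of parts (a) and (b).* Take $\theta$ from Lemma 5 with $v_2=\max\{64,56C_0C_1\}$. We claim that for $\beta=8,16,\dots$ with $\beta\Gamma\le\theta$,

$$p_\beta(\text{all})\le C_1T^2,\qquad p_\beta(V>7C_1T^2)\le-6C_1T^2.\tag{18}$$

At $\beta=8$ every configuration has $V\le1=64T^2$, so Lemma 5 gives the claim. Suppose it holds at $\beta$. Lemma 6 with $\eta=7C_1T^2$ gives

$$p_{2\beta}\big(V>56C_0C_1(T/2)^2\big)\le-3C_1T^2+\tfrac32C_1T^2=-6C_1(T/2)^2 .$$

Lemma 5 at $2\beta$, with $v_1=0$ and $v_1=7C_1$, covers all other configurations. This proves Eq. (18).

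Now let $T$ be the temperature in the theorem. Take the largest power of two $\beta\le\min\{\theta/\Gamma,1/T\}$. If $\beta\ge8$, then Eqs. (15) and (18) and concentration give

$$F_N(T)\ge F_N(1/\beta)\ge-g-2C_1\beta^{-3}\ge-g-C(\Gamma+T)^3 .$$

Proposition 1 gives $F_N(T)\le E_N\le e(m)\le-g+C\Gamma^3$. If $\beta<8$, then $\Gamma+T\ge c$, and (a) follows from $|F_N|\le P+\Gamma+T\log2+o(1)$. This proves (a), and also (b) for $\Gamma\le1$.

For $\Gamma>1$, write $-H=\sum_i(\frac12h_i\sigma_i^z+\Gamma\sigma_i^x)$ with $h=J\sigma^z$. The $i$-th term is at most $\sqrt{h_i^2/4+\Gamma^2}\le\Gamma+h_i^2/8\Gamma$. Since $\sum_ih_i^2\le9N$, we get $E_N\ge e(0)-9/(8\Gamma)$. ∎

### D. Energy missed by product states

Let $m$ now be a minimizer of $e$, and put $z_i=\sqrt{1-m_i^2}$ and $p=\frac14\min\{\Gamma^2,1\}$. We first show that this state has many soft spins, and then entangle them.

**Lemma 7.** *There is an absolute $K\ge1$ such that at least $2pN$ sites have $z_i\ge1/K$.*

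*Proof.* Let $\Gamma$ be small. Define $e_K$ like $e$, with $\sqrt{1-m_i^2}$ replaced by $\min\{\sqrt{1-m_i^2},1/K\}$. We bound $\min e_K$ from below.

Vectors with $|m|^2<N/4$ have $-e_K\le3/8+\Gamma<P$, with a fixed margin, because $P>1/2$ [25]. For the other vectors we use Lemma 3 with $n=1$, $r=\Gamma$, $W=0$ and $V_0=0$. Let $\Omega$ be a fine grid in $[-1,1]$. Writing $z=\sqrt{1-\omega^2}$, take $w(\omega)=e^{\beta\Gamma\min\{z,1/K\}}$.

Since $1-|\omega|\ge z^2/2$, we have

$$b(x\omega+\kappa\omega^2/2)+\Gamma\min\{z,1/K\}\le b(|x|+\kappa/2)+\min\{\Gamma/K,\Gamma^2/2y\}.$$

Take $T\le\Gamma/4$ so small that $T\log|\Omega|\le\Gamma^3$. By Eq. (13), condition (14) holds with $d=2\Gamma/K$ and an absolute $A$.

For large $K$, we have $D_0(x)\ge2d$ on $|x|\le K\Gamma/64$. When $\Gamma$ is small in terms of $K$, Lemma 1(iii) gives this range probability at least $cK^2\Gamma^2$. Cover $[1/4,1]$ by short intervals of $q$ and refine the grid. Lemma 3 then yields

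$$\min e_K\ge-g-C\Gamma^3+cK\Gamma^3,$$

with $c,C$ independent of $K$.

Proposition 1 gives $e(m)\le-g+C\Gamma^3$. For a large absolute $K$ and all $\Gamma$ below some absolute $\Gamma_0$, it follows that

$$\frac\Gamma N\sum_i(z_i-1/K)_+=e_K(m)-e(m)\ge\Gamma^3 .$$

So at least $\Gamma^2N$ sites have $z_i\ge1/K$.

For $\Gamma\ge\Gamma_0$, optimality in each coordinate gives $m_i=\varphi((Jm)_i)$. Since $\|J\|\le3$, at least half of the sites have $|(Jm)_i|\le5$. These sites have $z_i\ge\Gamma_0/\sqrt{25+\Gamma_0^2}$, and we enlarge $K$ accordingly. ∎

*Proof of part (c).* As in Refs. [17,18], we improve a product state by small two-spin rotations. Here they must be confined to the soft spins. Choose disjoint sets $S,S'$ of $\lfloor pN\rfloor$ sites, each with $z_i\ge1/K$.

These sets depend on $J$, so we need bounds valid for all choices. With $\|\cdot\|_4$ the Schatten norm, they are

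$$\|J_{SS'}\|_F^2=(1+o(1))p^2N,\qquad\|J_{SS}\|_F^2\le2p^2N,\qquad\|J_{SS'}\|_4^4\le3p^3N.\tag{19}$$

Indeed, the expectations of the three left sides are asymptotic to $p^2N$, $p^2N$ and $2p^3N$. Each norm is a $\sqrt{2/N}$-Lipschitz function of standard Gaussians. It therefore stays within $O(1)$ of its mean, simultaneously for the at most $3^N$ choices of sets. We also have $\sum_{i,j}J_{ij}^4=O(1)$.

Let $\pi$ be the product law on $\{\pm1\}^{S'}$ with means $m_j$. In the rest of the proof, $\mathbb E$ refers to $\pi$. For $\alpha>0$ and $i\in S$, put

$$\zeta_i=\sum_{j\in S'}J_{ij}(\sigma_j-m_j),\qquad f(x)=\frac{\tanh(8K^2\alpha x)}{8K^2},\qquad\Delta_i=f(\zeta_i)-\mathbb Ef(\zeta_i).$$

Then $|\Delta_i|\le1/(4K^2)$, so $\sqrt{1-(m_i+\Delta_i)^2}\ge1/(2K)$. Writing $|m_i\rangle$ for the single spin states of Sec. II, take the trial state

$$|\psi\rangle=\sum_{\sigma}\sqrt{\pi(\sigma)}\,|\sigma\rangle_{S'}\bigotimes_{i\in S}|m_i+\Delta_i(\sigma)\rangle\bigotimes_{i\notin S\cup S'}|m_i\rangle .$$

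*Interaction energy.* Since $\mathbb E\Delta_i=0$,

$$\langle U\rangle_\psi-U(m)=\sum_{i\in S}\mathbb E\,\zeta_if(\zeta_i)+\tfrac12\mathrm{tr}\,(J_{SS}\,\mathrm{Cov}\,\Delta).$$

We have $xf(x)\ge\alpha x^2-C\alpha^3x^4$. Also $\sum_i\mathbb E\zeta_i^2\ge K^{-2}\|J_{SS'}\|_F^2$ and $\sum_i\mathbb E\zeta_i^4\le3\|J_{SS'}\|_4^4+O(1)$. So the first sum is at least $N(\alpha p^2/K^2-C\alpha^3p^3)-o(N)$.

Let $\mathsf D_{ij}$ be half the change in $\Delta_i$ as $\sigma_j$ goes from $-1$ to $1$. The Efron-Stein inequality gives $\mathrm{Cov}\,\Delta\preceq\mathbb E\,\mathsf D\mathsf D^{\sf T}$. Since $\mathsf D_{ij}=f'(\zeta_i)J_{ij}+O(J_{ij}^2)$, we have $\|\mathsf D\|_4\le\alpha\|J_{SS'}\|_4+O(1)$. Hence

$$|\mathrm{tr}\,(J_{SS}\,\mathrm{Cov}\,\Delta)|\le\|J_{SS}\|_F\;\mathbb E\|\mathsf D\|_4^2\le C\alpha^2p^{5/2}N .$$

*Transverse energy.* For $i\in S$, Taylor's formula gives $\langle\sigma_i^x\rangle_\psi\ge z_i-4K^3\alpha^2\mathbb E\zeta_i^2$.

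For $j\in S'$, flipping $\sigma_j$ turns the Bloch vector of each $i\in S$ by an angle at most $4K\alpha|J_{ij}|$. The overlap of the two conditional states is the product of the cosines of half these angles. Thus $\langle\sigma_j^x\rangle_\psi\ge z_j-2K^2\alpha^2\sum_{i\in S}J_{ij}^2$. By Eq. (19), the total loss of transverse energy is at most $C\Gamma\alpha^2p^2N$.

Collecting the terms,

$$E_N^{\rm mf}-E_N\ge\frac{\alpha p^2}{K^2}-C\big(\Gamma\alpha^2p^2+\alpha^2p^{5/2}+\alpha^3p^3\big)-o(1).$$

Take $\alpha=\eta/\Gamma$, with $\eta$ a small absolute constant. Since $p\le\Gamma^2$, the right side is at least $cp^2/\Gamma$, and $p^2/\Gamma=\frac1{16}\min\{\Gamma^3,\Gamma^{-1}\}$. ∎

## IV. Discussion & Conclusion

We have shown that second order perturbation theory in the transverse field gives the correct ground state energy of the SK model up to $O(\Gamma^3)$, although the classical spectrum is gapless. The coefficient is fixed by the classical Parisi solution. It is finite because of the pseudogap, and Lemma 1(i) with Jensen's inequality gives $\chi\ge1/(2P)>0.65$.

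The same constant is the transverse susceptibility. Since $E_N$ is concave in $\Gamma$, applying part (a) at $\Gamma$ and $\Gamma\pm\Gamma^{3/2}$ shows that the ground state has transverse magnetization $\chi\Gamma+O(\Gamma^{3/2})$ per spin at small field.

Every iterate of the deGennes-Suzuki-Kubo dynamics describes a product state. By part (c), its estimate for the SK model at finite $\Gamma$ carries a bias of order at least $\min\{\Gamma^3,\Gamma^{-1}\}$. Longer annealing, a different reaction field or extrapolation in $N$ cannot remove this bias. Part (b) attains that order with a proof, at cost $O(N^2)$ in place of the observed $O(N^3)$ of Ref. [5].

The results have limits. The constants $c$ and $C$ are not optimized, so the theorem does not give precise numbers near the quantum critical point. The cost in part (b) has a prefactor depending on $\Gamma$, which we have not estimated. We have not proved convergence of the iteration used in Ref. [5], and we have not treated the square lattice model. Finding the coefficient of $\Gamma^3$ remains open; part (c) shows that it cannot be obtained from product states alone.
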